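# Asymptotic independence of cycles and descents, and the Lyndon factorization of random words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cycle type of a random permutation with a prescribed descent set, and the descent set of a random permutation with a prescribed cycle type. First, suppose that the longest monotone run omits $k$ of the $n$ positions. We prove that the cycles longer than $b$ are within $C\exp(-cbk/n)$, in total variation, of those of a uniform permutation. The Poisson–Dirichlet law holds exactly when $k\to\infty$. The same results hold for the Lyndon factors of a random rearrangement of any word, and for the multiplicities in Thrall's problem. Secondly, up to an error $C/\sqrt n$, the law of the whole descent set on a conjugacy class depends only on the number of fixed points. It is asymptotically that of a uniform permutation exactly when this number is $o(n^{3/4})$. Finally we give asymptotics for individual Gessel–Reutenauer numbers, which settle a conjecture of Elizalde and Troyka with the optimal error term.

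## 1 Introduction

Zohoorian Azad and Chassaing [ZC] considered words whose letters are drawn independently from a fixed law. They showed that the longest Lyndon factors have the same Poisson–Dirichlet limit as the longest cycles of a uniform permutation. Behind this coincidence lies an exact correspondence between Lyndon factors, cycles and descents, due to Gessel and Reutenauer [GR]. This paper determines how far the coincidence extends within that correspondence. We begin with the vocabulary.

**Definition 1.** A nonempty word over an ordered alphabet is a *Lyndon word* if it is strictly smaller than its other rotations. Every word is uniquely a nonincreasing product of Lyndon words. The lengths of these factors form a partition, the *Lyndon type* of the word.

**Definition 2.** The *descent set* of a word or permutation $w$ is $\operatorname{Des}w=\{i:w_i>w_{i+1}\}$. For $I\subset[n-1]$, let $D_I$ be the set of $\sigma\in S_n$ with $\operatorname{Des}\sigma=I$. A *run* of $I$ is a maximal interval of positions on which these permutations are monotone. We write $M(I)$ for the number of positions in the longest run.

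**Example.** The word $\mathtt{b\cdot ab\cdot aab\cdot a}$ has Lyndon type $(3,2,1,1)$. The permutation $2576134$ has cycle type $(4,3)$ and descent set $I=\{3,4\}$, with $M(I)=3$.

For a partition $\lambda\vdash n$, let $m_i$ be the number of parts equal to $i$, and let $z_\lambda=\prod_i i^{m_i}m_i!$. We use the symmetric functions $p,h,e,s$ and the scalar product of [St1, Ch. 7]. The ribbon Schur function of $I$ is $r_I$. The irreducible character $\chi^\nu$ has degree $f^\nu$, and $\nu'$ is the conjugate of $\nu$.

Let $L_\lambda$ be the generating function, by content, of the words of Lyndon type $\lambda$. It is symmetric and Schur positive, and $\sum_{\lambda\vdash n}L_\lambda=p_1^n$. By [GR], the number of permutations with cycle type $\lambda$ and descent set $I$ is
$$N(\lambda,I)=\langle L_\lambda,r_I\rangle .$$
Thrall's problem [Th] asks for the multiplicities $T(\lambda,\nu)=\langle L_\lambda,s_\nu\rangle$.

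### 1.1 Random words and random permutations

Every nonzero Schur positive $F$ of degree $n$ defines a law on the partitions of $n$:
$$P_F(\lambda)=\langle L_\lambda,F\rangle/\langle p_1^n,F\rangle .$$
We study three cases, and attach to each a *defect* $k$.

- For $F=h_\gamma$, we get the law $P_\gamma$ of the Lyndon type of a uniform rearrangement of a word with letter multiplicities $\gamma$. Here $k=n-\max_i\gamma_i$.
- For $F=r_I$, we get the law $P_I$ of the cycle type of a uniform element of $D_I$. Here $k=n-M(I)$.
- For $F=s_\nu$, we get $P_\nu(\lambda)=T(\lambda,\nu)/f^\nu$. Here $k=n-\max(\nu_1,\nu_1')$.

Let $U_n$ be the law of the cycle type of a uniform permutation. For two laws on partitions, $d_b$ is the total variation distance between the laws they induce on $(m_i)_{i>b}$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

### 1.2 Main results

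**Theorem 1.1.** *Let $P$ be any of the laws $P_\gamma,P_I,P_\nu$, and let $k$ be its defect. For $0\le b\le n$,*
$$d_b(P,U_n)\le C\exp(-c\,bk/n).$$

**Corollary 1.2.** *Along any sequence of such laws with $n\to\infty$, the ranked parts divided by $n$ converge to the Poisson–Dirichlet law $\mathrm{PD}(1)$ if and only if $k\to\infty$. For exchangeable random words, the same holds if and only if the defect of the word tends to infinity in probability.*

For independent letters with a law $(q_i)$ that may depend on $n$, the condition reads $n(1-\max_iq_i)\to\infty$. The short cycles have a different threshold.

**Theorem 1.3.** *As $n\to\infty$, $d_0(P_I,U_n)\to0$ if and only if $M(I)=o(n)$. Likewise $d_0(P_\nu,U_n)\to0$ if and only if $\max(\nu_1,\nu_1')=o(n)$.*

The second main result conditions in the opposite direction.

**Theorem 1.4.** *Let $\sigma$ be uniform in a conjugacy class of $S_n$ whose elements have $m$ fixed points. Let $w$ be a uniform rearrangement of the word $0^m\,1\,2\cdots(n-m)$. Then*
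$$d_{TV}(\operatorname{Des}\sigma,\operatorname{Des}w)\le C/\sqrt n .$$
*The total variation distance from $\operatorname{Des}\sigma$ to the descent set of a uniform permutation tends to $0$ if and only if $m=o(n^{3/4})$.*

Finally, we have estimates for individual numbers.

**Theorem 1.5.** *There is an absolute constant $C_0$ such that*
$$N(\lambda,I)=\frac{|D_I|}{z_\lambda}\big(1+O(1/n)\big),\qquad T(\lambda,\nu)=\frac{f^\nu}{z_\lambda}\big(1+O(1/n)\big),$$
*uniformly, whenever the defect $k$ of $I$ or $\nu$ is positive and either*

1. *all parts of $\lambda$ are at least $C_0(n/k)\log n$, or*
2. *$\lambda=(n)$.*

The error term in case 2 is optimal, since $D_{\{1\}}$ has $n-1$ elements and contains exactly one $n$-cycle.

### 1.3 Context

Limit laws for cycles under constraints on descents have been obtained one model at a time. The models include riffle shuffles [DMP], shelf shuffles [DFH, Tr], independent letters [ZC, Gu] and alternating permutations [St2]. These analyses use special features of the model, such as a product formula, which a general descent set lacks.

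Elizalde and Troyka [ET] proved that the proportion of $n$-cycles in $D_I$ is asymptotic to $1/n$ for almost all $I$. They conjectured that this holds uniformly for $I\ne\emptyset,[n-1]$. This is case 2 of Theorem 1.5. A version with a weaker error term can also be extracted from Swanson's estimates [Sw] for $T((n),\nu)$. An asymptotic approach to Thrall's problem is developed in [ART], where many $L_\lambda$ are shown to approach a multiple of the regular character.

In the opposite direction, central limit theorems are known for the number of descents [Fu, KL] and of peaks [FKL] in a conjugacy class. For $n$-cycles there is an exact description of the descent set [El].

This paper adds two things.

- Theorems 1.1 and 1.3 treat every descent set and every Young diagram, and they lead to necessary and sufficient conditions.
- Theorem 1.4 treats the entire descent set in every conjugacy class. It reduces any limit law for a function of that set to a question about one elementary random word.

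Two devices come from earlier work. Writing a cycle index as the uniform one times a correction is used for particular shuffles, for instance in [Tr]. Estimating $T(\lambda,\nu)$ by character bounds is the method of [Sw, ART]. We do not obtain an exact combinatorial rule for $T(\lambda,\nu)$. Unlike [ZC], we do not describe the lexicographic order of the factors.

## 2 Sketch of proofs

### 2.1 Lyndon factorization and characters

Put $x^\lambda=\prod_ix_i^{m_i}$, and let $\mu$ be the Möbius function. We use two classical formulas ([GR], [Re, Ch. 8]). The first is
$$\mathcal L(x):=\sum_\lambda x^\lambda L_\lambda=\exp\Big(\sum_{i,r\ge1}\sum_{d\mid i}\frac{\mu(d)}{ri}\,x_i^r\,p_{rd}^{\,i/d}\Big),\qquad \mathcal L(1)=\frac1{1-p_1}.\tag{2.1}$$
For the second, let $p_g$ be the power sum indexed by the cycle type of a permutation $g$. Let $Z_\lambda$ be the centralizer of a permutation of type $\lambda$. There is a linear character $\omega$ of $Z_\lambda$ such that
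$$z_\lambda L_\lambda=\sum_{g\in Z_\lambda}\omega(g)\,p_g .\tag{2.2}$$

Write $\xi_\nu(g)=\chi^\nu(g)/f^\nu$, and let $\operatorname{supp}g$ be the number of points moved by $g$. If $\kappa$ is a partition with no part $1$, then $\xi_\nu(\kappa)$ is the value on a permutation whose nontrivial cycles have lengths $\kappa$. We need two theorems on characters.

**Roichman's bound** [Ro]. There are absolute constants $b_0>0$ and $q<1$ such that, for $n\ge5$,
$$|\xi_\nu(g)|\le\max(\nu_1/n,\nu_1'/n,q)^{b_0\operatorname{supp}g}.$$
Hence, for an absolute $c_0>0$,
$$|\xi_\nu(g)|\le\exp(-c_0k\operatorname{supp}g/n).\tag{2.3}$$

**The Vershik–Kerov limit** [VK]. Suppose that $\nu_i/n\to\alpha_i$ and $\nu_i'/n\to\beta_i$ for every $i$. Then, for each fixed $\kappa$,
$$\xi_\nu(\kappa)\to\prod_j\pi_{\kappa_j},\qquad\text{where }\ \pi_a=\sum_i\alpha_i^a+(-1)^{a-1}\sum_i\beta_i^a\quad(a\ge2).\tag{2.4}$$

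We identify a law $P$ with the polynomial $P(x)=\sum_\lambda P(\lambda)x^\lambda$. The sum $|\cdot|_1$ of the absolute values of the coefficients is a submultiplicative norm. After setting $x_i=1$ for $i\le b$, we have $2d_b(P,P')=|P(x)-P'(x)|_1$.

**Lemma 2.1.** *Fix $b\ge0$ and set $x_i=1$ for $i\le b$. There are polynomials $A_\kappa(x)$, indexed by the partitions with no part $1$ and independent of $n$ and $\nu$, such that $A_\emptyset=1$ and*
$$P_\nu(x)=\sum_{|\kappa|\le n}A_\kappa(x)\,\xi_\nu(\kappa)\,U_{n-|\kappa|}(x).$$
*For $0<\rho<1$ they satisfy*
$$\sum_\kappa|A_\kappa|_1\,\rho^{|\kappa|}\le\exp\Big(2\sum_{j>b}\frac{\tau_3(j)}{j}\rho^j\Big),$$
*where $\tau_3(j)$ counts the ordered factorizations of $j$ into three factors.*

*Proof.* Compare $\mathcal L(x)$ with $\mathcal L(1)$ in (2.1), and set apart the terms $r=d=1$. This gives $\mathcal L(x)=\exp(\sum_ix_ip_1^i/i)\exp(E)$, where
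$$E=\sum_{i>b}\ \sum_{\substack{r\ge1,\ d\mid i\\ rd\ge2}}\frac{\mu(d)}{ri}(x_i^r-1)\,p_{rd}^{\,i/d}.$$
The first factor equals $\sum_Np_1^NU_N(x)$. Write $\exp(E)=\sum_\kappa A_\kappa p_\kappa$ and take the scalar product with $s_\nu/f^\nu$. For the bound, note that $E$ has at most $\tau_3(j)$ terms of degree $j=ri$. Each has norm at most $2/j$, and there are none for $j\le b$. ∎

The point is that each $U_N$ has norm $1$. The large corrections coming from short cycles have cancelled before any absolute value is taken.

### 2.2 Mixtures of diagrams

Expanding $F$ in Schur functions gives
$$P_F=\sum_\nu w_F(\nu)P_\nu,\qquad w_F(\nu)=\langle F,s_\nu\rangle f^\nu/\langle F,p_1^n\rangle.\tag{2.5}$$
For $F=r_I$, the weight $w_F$ is the law of the Robinson–Schensted shape of a uniform element of $D_I$. For $F=h_\gamma$, it is the law of the shape of a uniform permutation that increases on consecutive blocks of sizes $\gamma$. In both cases, $\nu_1$ and $\nu_1'$ are the lengths of the longest increasing and decreasing subsequences [St1, Ch. 7]. So the defect of $\nu$ is at most that of $F$. Section 3 gives a converse up to a constant factor.

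Lemma 2.1 and (2.3) prove Theorem 1.1 up to a factor $\log^3(2n/k)$, which is too large when $k$ grows slowly. Section 4 removes it, by showing that $P_\nu$ is then close to an explicit modification of $U_n$.

### 2.3 The shuffle norm

Let $\Phi_I$ denote the fundamental quasisymmetric functions. A symmetric $F$ of degree $n$ equals $\sum_I\langle F,r_I\rangle\Phi_I$. We view it as the signed measure $\langle F,r_I\rangle/n!$ on descent sets, with total variation norm
$$\|F\|=\frac1{n!}\sum_I|\langle F,r_I\rangle| .$$
We call $F$ *stochastic* if this is a probability measure.

For words $v,v'$ on disjoint alphabets, $\Phi_{\operatorname{Des}v}\Phi_{\operatorname{Des}v'}$ is the sum of $\Phi_{\operatorname{Des}w}$ over their shuffles $w$ [St1, Ch. 7]. Thus multiplication corresponds to a uniform random shuffle. In particular, products of stochastic functions are stochastic, and
$$\|FG\|\le\|F\|\,\|G\|.\tag{2.6}$$

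Put $H_m=m!\,h_m$. The two laws in Theorem 1.4 are $z_\lambda L_\lambda$ and $H_mp_1^{n-m}$. By (2.2), their difference is a sum over a centralizer. The next lemma bounds that sum by a constant, and Lemma 3.3 gains the factor $n^{-1/2}$. Write $|g|$ for $n$ minus the number of cycles of $g\in S_n$.

**Lemma 2.2.** *For $g\in S_n$, $\|p_g\|\le(2\mathrm e/n)^{|g|}$.*

*Proof.* Label the $l$ cycles of $g$ by $1,\dots,l$. For an ordering $o$ of them, let $B(o)\subset[n-1]$ be the set of proper partial sums of their lengths. Let $D(o)\subset B(o)$ consist of the partial sums at which the label decreases.

If $h_J$ corresponds to the composition with partial sums $J$, then $\langle p_g,h_J\rangle$ counts the orderings with $D(o)\subset J\subset B(o)$. Since $r_I=\sum_{J\subset I}(-1)^{|I\setminus J|}h_J$, we get
$$\langle p_g,r_I\rangle=\sum_o(-1)^{|I\setminus B(o)|}\,\mathbf 1\{I\cap B(o)=D(o)\}.$$
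Each ordering contributes to $2^{n-l}$ sets $I$. So $\|p_g\|\le2^{n-l}\,l!/n!$, and $n!/l!\ge(n/\mathrm e)^{n-l}$. ∎

## 3 Statistical properties of runs

We need three facts about runs. Their proofs are postponed to Section 8. The first says that a permutation far from being one run is also far from being one monotone subsequence.

**Lemma 3.1.** *There is an absolute $\varepsilon_0>0$ with the following property. If $F=r_I$ or $F=h_\gamma$ has defect $k$, then the diagrams of defect at most $\varepsilon_0k$ have total $w_F$-weight at most $C\mathrm e^{-ck}$.*

**Lemma 3.2.** *If $M(I)=o(n)$, then $\max(\nu_1,\nu'_1)/n\to0$ in probability under $w_{r_I}$.*

The third expresses the cancellation between the runs of large letters in a shuffle.

**Lemma 3.3.** *Let $2\le d\le5$ and $d\le a\le N/2$. If $G$ is stochastic of degree $N-a$, then*
$$\|G\,p_d\,p_1^{a-d}\|\le C\sqrt N\,(aN)^{-d/2}.$$

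## 4 Long rows and long columns

**Definition 3.** Take a uniform permutation of $[n]$ and mark $k$ given points. Keep the cycles that contain a marked point. Suppose that the other cycles cover $t$ points.

- If $\theta=1$, replace them by $t$ parts equal to $1$.
- If $\theta=-1$, replace them by $\lfloor t/2\rfloor$ parts equal to $2$, and one part $1$ if $t$ is odd.

We write $S^\theta_{n,k}$ for the law of the resulting partition.

Let $k\ge1$. The expected number of unmarked $j$-cycles is at most $(1-k/n)^j/j$. Hence
$$d_b(S^\theta_{n,k},U_n)\le \frac n{bk}\,\mathrm e^{-bk/n}\qquad(b\ge2).\tag{4.1}$$
Also, for every $i$,
$$\mathbb P(t=i)=\binom{n-i-1}{k-1}\Big/\binom nk\le k/n.\tag{4.2}$$

**Proposition 4.1.** *Let $\nu$ have defect $k\le n/4$. Put $\theta=1$ if $\nu_1=n-k$, and $\theta=-1$ if $\nu'_1=n-k$. Then $d_0(P_\nu,S^\theta_{n,k})\le Ck/n$.*

*Proof.* Let $\bar\nu\vdash k$ be $\nu$ without its long row or column. Put $F=h_{n-k}s_{\bar\nu}$ if $\theta=1$, and $F=e_{n-k}s_{\bar\nu}$ if $\theta=-1$. By Pieri's rule, $F-s_\nu$ is Schur positive. The hook formula gives, for $\theta=1$,
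$$\frac{f^\nu}{\binom nkf^{\bar\nu}}=\prod_{j\le k}\frac{n-k-j+1}{n-k-j+1+\bar\nu'_j}\ge1-\frac{2k}n .\tag{4.3}$$
The same bound holds for $\theta=-1$ by transposition. Thus $d_0(P_\nu,P_F)\le2k/n$, and it suffices to treat $P_F$.

*Separating the main term.* To compute $\langle A,F\rangle$, substitute $p_a\mapsto\theta^{a-1}u^a+p_a$ in $A$, take the coefficient of $u^{n-k}$, and pair with $s_{\bar\nu}$. Under this substitution, write $\mathcal L(x)=V\exp(E')$, where $V$ is what remains after setting $p_a=0$ for $a\ge2$.

The sum $\sum_{d\mid i}\mu(d)$ vanishes for $i\ge2$, and $\sum_{d\mid i}\mu(d)(-1)^{i/d}$ vanishes for $i\ge3$. So (2.1) gives
$$V=V_0\exp\Big(\sum_ix_i\frac{(u+p_1)^i-u^i}i\Big),\qquad V_0=\begin{cases}1/(1-x_1u)&\text{if }\theta=1,\\(1+x_1u)/(1-x_2u^2)&\text{if }\theta=-1.\end{cases}$$
The exponential is the exponential generating function of permutations in which every cycle contains a marked point. The factor $V_0$ performs the replacement of Definition 3. Therefore
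$$V=\sum_{N,K}\binom NKu^{N-K}p_1^K\,S^\theta_{N,K}(x).$$

We have $\langle p_1^n,F\rangle=\binom nkf^{\bar\nu}$. So the constant term of $\exp(E')$ contributes exactly $S^\theta_{n,k}(x)$ to $P_F(x)$. If $k=0$, no other term contributes. From now on $k\ge1$.

*The other terms.* Consider a monomial $x^\eta u^{s-t}p_\kappa$ of $\exp(E')$, with $|\kappa|=t$. Since $|\chi^{\bar\nu}|\le f^{\bar\nu}$, its contribution has norm at most the absolute value of its coefficient times $\binom{n-s}{k-t}/\binom nk$.

Put $y=k/(n-k)\le1/3$. Then
$$\frac{\binom{n-s}{k-t}}{\binom nk}=y^t(1+y)^{-s}\,\frac{\mathbb P(\mathrm{Bin}(n-s,k/n)=k-t)}{\mathbb P(\mathrm{Bin}(n,k/n)=k)}\le Cy^t(1+y)^{-s/2}.$$
Indeed, the denominator is at least $c/\sqrt k$. If $s\le n/2$, the numerator is at most $C/\sqrt k$. If $s>n/2$, we use $\sqrt k\le C\mathrm e^{k/4}\le C(1+y)^{s/2}$.

The weight $y^t(1+y)^{-s/2}$ is multiplicative. Hence $d_0(P_F,S^\theta_{n,k})\le C(\mathrm e^\Sigma-1)$, where $\Sigma$ is the weighted norm of $E'$. In (2.1) put $j=ri$ and $a=rd$. At most $a$ pairs $(r,d)$ give the same $a$, so
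$$\Sigma\le\sum_{j\ge1}\sum_{\substack{a\mid j\\a\ge2}}\frac aj\big((1+y^a)^{j/a}-1\big)(1+y)^{-j/2}.$$
Now $(1+y^a)^{j/a}-1\le(j/a)y^a\mathrm e^{jy^2/2}$, and $\mathrm e^{y^2/2}(1+y)^{-1/2}\le\mathrm e^{-y/4}$. Therefore
$$\Sigma\le\sum_{a\ge2}y^a\sum_{j\ge1}\mathrm e^{-jy/4}\le6y.\qquad∎$$

## 5 Proofs of Theorem 1.1, Corollary 1.2 and Theorem 1.3

**Proof of Theorem 1.1.** First take $P=P_\nu$. Put $v=bk/n$. We may assume $v\ge1$ and $n\ge5$. Let $\rho=\mathrm e^{-c_0k/n}$ and $\Lambda=\log(2n/k)$. A product of three positive integers is at least their mean, so
$$\sum_{j>b}\frac{\tau_3(j)}j\rho^j\le\rho^{b/2}\Big(\sum_{a\ge1}\frac{\rho^{a/6}}a\Big)^3\le C\Lambda^3\mathrm e^{-c_0v/2}.$$
By Lemma 2.1, (2.3) and the trivial bound $d_b\le1$,
$$d_b(P_\nu,U_n)\le C\Lambda^3\mathrm e^{-c_0v/2}.$$
This suffices if $k>n/4$ or if $\Lambda^3\le\mathrm e^{c_0v/4}$.

In the remaining case $k\le n/4$, so $b\ge4$. Moreover $k/n=2\mathrm e^{-\Lambda}\le C\Lambda^{-3}\le C\mathrm e^{-c_0v/4}$. Proposition 4.1 and (4.1) then give
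$$d_b(P_\nu,U_n)\le C\mathrm e^{-c_0v/4}+\mathrm e^{-v}.$$

For $P_I$ and $P_\gamma$, the mixture (2.5) and Lemma 3.1 give the bound $C\mathrm e^{-c\varepsilon_0bk/n}+C\mathrm e^{-ck}$. Since $b\le n$, the theorem follows. ∎

**Proof of Corollary 1.2.** If $k\to\infty$, apply Theorem 1.1 with $b=\lfloor n/\sqrt k\rfloor=o(n)$. The result follows from the classical limit for uniform permutations [ABT].

Suppose instead that $k\le K$ along a subsequence. Every diagram in (2.5) then has defect at most $K$. By Proposition 4.1, with probability $1-o(1)$ at most $K$ parts exceed $2$. This is incompatible with $\mathrm{PD}(1)$, all of whose coordinates are almost surely positive.

For an exchangeable word, condition on its content and apply the same two arguments. For independent letters, $\mathbb Ek\le n(1-\max q_i)$. On the other hand, $k$ is at least the number of indices $j$ with $w_{2j-1}\ne w_{2j}$. These events are independent, and each has probability at least $1-\max q_i$. This gives the criterion stated after the corollary. ∎

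**Proof of Theorem 1.3.** Suppose that $\max(\nu_1,\nu_1')=o(n)$, and apply Lemma 2.1 with $b=0$. Each $\xi_\nu(\kappa)$ with $\kappa\ne\emptyset$ tends to $0$, by (2.4). By (2.3) it is bounded by $\rho^{|\kappa|}$ for a fixed $\rho<1$. Dominated convergence gives $d_0(P_\nu,U_n)\to0$. Lemma 3.2 and (2.5) transfer this to $P_I$ when $M(I)=o(n)$.

For the converse, we claim that for fixed $0<\varepsilon<1$ and $j\ge1$,
$$\liminf_{n\to\infty}\ \min_{\max(\nu_1,\nu_1')\ge\varepsilon n}P_\nu(m_1+m_2\ge j)\ge\varepsilon^{2j}.\tag{5.1}$$
Pass to a subsequence on which the minimizing diagrams have limits $(\alpha,\beta)$ as in (2.4). If $\max(\alpha_1,\beta_1)=1$, the probability tends to $1$, by Proposition 4.1 and (4.2).

Otherwise the defect is at least a constant times $n$, and dominated convergence applies again in Lemma 2.1. With $\pi_1=1$, the limiting generating functions of $m_1$ and $m_2$ are
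$$\exp\sum_{r\ge1}\frac{x^r-1}r\,\pi_r\qquad\text{and}\qquad\exp\sum_{r\ge1}\frac{x^r-1}r\cdot\frac{\pi_r^2-\pi_{2r}}2 .$$
Expanding the $\pi_r$ shows that each limit is a sum of independent Poisson, Bernoulli and geometric variables. For $m_1$, the geometric variables have ratios $\alpha_i$. For $m_2$, they have ratios $\alpha_i\alpha_{i'}$ with $i<i'$, and $\beta_i\beta_{i'}$ with $i\le i'$. Since $\max(\alpha_1,\beta_1^2)\ge\varepsilon^2$, we obtain (5.1).

Under $U_n$, the variable $m_1+m_2$ converges to a Poisson variable, whose tail is smaller than $\varepsilon^{2j}$ for large $j$. So $d_0$ does not tend to $0$. The same applies to $P_I$ when $M(I)\ge\varepsilon n$ along a subsequence, because every diagram in (2.5) then occurs in (5.1). ∎

## 6 Proof of Theorem 1.4

We may assume that $n$ is large. Put $n'=n-m$. Let $\lambda^*\vdash n'$ be the cycle type without its fixed points, and let $Z=Z_{\lambda^*}$. By (2.1) and (2.2), the law of $\operatorname{Des}\sigma$ is
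$$H_m\cdot z_{\lambda^*}L_{\lambda^*}=H_m\sum_{g\in Z}\omega(g)p_g .$$
The term $g=1$ is the law of $\operatorname{Des}w$.

Both laws arise by shuffling $0^m$ with a word of $n'$ larger letters. If no two large letters are adjacent, the descent set does not depend on that word. So the distance is at most $n'^2/n$, which settles the case $n'\le n^{1/4}$. From now on $n'>n^{1/4}$, and we bound $\sum_{g\ne1}\|H_mp_g\|$.

**Counting the centralizer.** Put $K=4\mathrm e$ and $\zeta=K/n'$. An element $g\in Z$ permutes the cycles of the permutation that $Z$ centralizes. Call the restriction of $g$ to one orbit of these cycles a *component*. Then $g$ is determined by its nontrivial components.

There are at most $(im_i)^r$ components made of $r$ cycles of length $i$, where $i\ge2$. A nontrivial component contributes at least $1$ to $|g|$. If $r\ge2$, it contributes at least $(r-1)i\ge2r-2$, because $g$ has at most $i$ cycles on it. Hence
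$$W:=\sum_{g\in Z}\zeta^{|g|}\le\exp\Big(n'\zeta+\sum_{r\ge2}n'^r\zeta^{2r-2}\Big)\le C.\tag{6.1}$$
We split the elements $g\ne1$ into three families.

**Large support.** If $\operatorname{supp}g>n'/2$, then $|g|\ge n'/4$. Lemma 2.2 and (2.6) give $\|H_mp_g\|\le2^{-n'/4}\zeta^{|g|}$. These elements contribute at most $2^{-n'/4}W=O(n^{-1/2})$.

**No cycle of length between $2$ and $5$.** Here a nontrivial component covers $t=ri\ge6$ points and contributes at least $5t/6$ to $|g|$. Since $r\le t/2$, there are at most $t\,n'^{t/2}$ components on $t$ points. Their total weight is at most
$$\sum_{t\ge6}t\,n'^{t/2}\zeta^{5t/6}=O(n'^{-2}).$$
By Lemma 2.2, these elements contribute at most $\exp(O(n'^{-2}))-1=O(n^{-1/2})$.

**The remaining elements.** Now $g$ has a cycle of length $d\in[2,5]$ and at least $n'/2$ fixed points. With $a=\lfloor n'/4\rfloor$, write
$$H_mp_g=(H_mp_1^a)\,(p_dp_1^{a-d})\,p_{g'} .$$
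Here $g'$ permutes $n'-2a\ge n'/2$ points, and $|g'|=|g|-d+1$. Lemma 2.2 gives $\|p_{g'}\|\le\zeta^{|g|-d+1}$.

Apply Lemma 3.3 to the first two factors, with $N=m+2a\ge n/3$. Their product has norm at most
$$C\sqrt n\,(n'n)^{-d/2}\le Cn^{-1/2}\,n'^{-(d-1)} .$$
So $\|H_mp_g\|\le Cn^{-1/2}\zeta^{|g|}$. By (6.1), these elements also contribute $O(n^{-1/2})$. This proves the first assertion.

**The threshold.** It remains to compare $H_mp_1^{n-m}$ with $p_1^n$. Let $m\le n^{3/4}$ and $j\le m$. Write $(x)_d$ for the falling factorial. Newton's identity reads
$$H_j=\sum_{d=1}^j(j-1)_{d-1}\,p_dH_{j-d}.$$
Together with (2.6), it gives
$$\|(H_j-p_1H_{j-1})p_1^{n-j}\|\le\sum_{d=2}^jm^{d-1}\|p_dp_1^{n-j}\|\le C\Big(\frac m{n^{3/2}}+\frac{m^2}{n^{5/2}}+\frac{m^3}{n^3}\Big).$$
Here we used Lemma 3.3 with $a=\lfloor N/2\rfloor$ for $d=2,3$, and Lemma 2.2 for $d\ge4$. Summing over $j$ yields
$$\|H_mp_1^{n-m}-p_1^n\|\le Cm^2n^{-3/2}.$$
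So the condition $m=o(n^{3/4})$ is sufficient.

Conversely, the mean number of descents of $w$ is $(n-1)/2-\Delta$, where $\Delta=m(m-1)/(2n)$. Descent indicators at distance at least $2$ have nonpositive covariance. So the variance is at most $n$, for every $m$. By the Cauchy–Schwarz inequality, two laws with variances at most $n$ and means differing by $\Delta$ are at distance at least $\Delta^2/(\Delta^2+4n)$. This tends to $0$ only if $m=o(n^{3/4})$. ∎

## 7 Proof of Theorem 1.5

We may assume that $n$ is large. By (2.2),
$$R(\lambda,\nu):=\frac{z_\lambda T(\lambda,\nu)}{f^\nu}=\sum_{g\in Z_\lambda}\omega(g)\,\xi_\nu(g).$$
By (2.5), $z_\lambda N(\lambda,I)/|D_I|$ is the mean of $R(\lambda,\nu)$ under $w_{r_I}$.

**Case 1.** Let $b$ be the smallest part of $\lambda$. At most $n^{2r}$ elements of $Z_\lambda$ act nontrivially on exactly $r$ of the cycles. Each of them moves at least $rb$ points. If $\nu$ has defect at least $\varepsilon_0k$, then (2.3) gives
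$$|R(\lambda,\nu)-1|\le\sum_{r\ge1}\big(n^2\mathrm e^{-c_0\varepsilon_0kb/n}\big)^r=O(1/n),$$
provided $C_0$ is large. This proves the estimate for $T$.

For any $\nu$ we have $|R(\lambda,\nu)-1|\le z_\lambda\le n^{n/b}\le\mathrm e^{k/C_0}$. By Lemma 3.1, the diagrams of smaller defect contribute at most $C\mathrm e^{k/C_0-ck}$ to the mean. The hypothesis forces $k\ge C_0\log n$, so this is $O(1/n)$ for large $C_0$.

**Case 2.** If $I\neq\emptyset,[n-1]$, then $w_{r_I}$ is supported on diagrams of positive defect. So it suffices to treat $T$. By case 1, we may assume $1\le k<C_0\log n$. Formula (2.1) gives
$$nT((n),\nu)-f^\nu=\sum_{d\mid n,\ d\ge2}\mu(d)\,\chi^\nu(g_d),$$
where $g_d$ has cycle type $d^{n/d}$.

Suppose first that $\nu=(n-k,\bar\nu)$. Expanding the Jacobi–Trudi determinant along its first row gives $s_\nu=\sum_j(-1)^jh_{n-k+j}\,s_{\bar\nu/1^j}$. Thus $\chi^\nu(g_d)$ is a sum over the $g_d$-invariant sets of size at most $k$, and each term has modulus at most $f^{\bar\nu}$.

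The empty set contributes a number in $\{0,\pm1\}$ that does not depend on $d$. Nonempty sets occur only if $d\le k$, and then there are at most $n^{\lfloor k/2\rfloor}$ of them. Since $\sum_{d\mid n,\,d\ge2}\mu(d)=-1$,
$$|nT((n),\nu)-f^\nu|\le1+(k-1)\,n^{\lfloor k/2\rfloor}f^{\bar\nu}.$$
For the transposed diagram, each character value is multiplied by $(-1)^{n-n/d}$. The twisted Möbius sum is still $-1$, so the same bound holds.

Finally, (4.3) gives $f^\nu\ge\frac12(n/k)^kf^{\bar\nu}$. The relative error is therefore $O(1/n)$ for $k=1,2$, and smaller for $3\le k<C_0\log n$. ∎

## 8 Runs statistics: proofs

### 8.1 Independent blocks

Divide $[n]$ into intervals, called blocks, and prescribe a direction on each. Let $\mathbb B$ be the uniform law on the permutations that are monotone on every block in the prescribed direction. To sample it, draw independent uniform heights in $[0,1]$, sort them within each block, and take their relative order.

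We associate such a law with $I$, for $n\ge2$. Call the endpoints of the runs *turning points*. Each of them is a peak or a valley. Fix a longest run $J$, and let $R$ be the number of turning points outside $J$. The blocks are $J$, these $R$ single points, and the interiors of the other runs. Every block has at most $n-k$ positions. The uniform law $\mathbb D$ on $D_I$ is $\mathbb B$ conditioned on the descent set being $I$.

Fix $0<\eta<1/2$. The descent set is $I$ as soon as the following three conditions hold:

- $J$ contains a height below $\eta$ and a height above $1-\eta$;
- outside $J$, the peaks are above $1-\eta$ and the valleys are below $\eta$;
- all other heights outside $J$ lie in $[\eta,1-\eta]$.

The blocks are independent under $\mathbb B$. So for every event $A$,
$$\mathbb D(A)\le\eta^{-R-2}(1-2\eta)^{-(k-R)}\,\mathbb B(A).\tag{8.1}$$

### 8.2 The defect: proof of Lemma 3.1

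First consider any law $\mathbb B$ whose longest block has size $n-k$, with $k\ge1$. There is a block boundary $t$ with $\min(t,n-t)\ge k/3$. If $n-k\le n/3$, take one in $[n/3,2n/3]$. Otherwise, cut next to the longest block, on a side that has at least $k/2$ positions.

The values in the first $t$ positions form a uniform $t$-subset of $[n]$. Let $X$ be the number of these values that exceed $t$. It is hypergeometric, with mean $t(n-t)/n\ge k/6$. Exactly $X$ values at most $t$ lie to the right of the cut. An increasing subsequence must omit one of these two groups entirely, so it omits at least $X$ entries. Decreasing subsequences are treated symmetrically. Chernoff's bound gives
$$\mathbb B(\text{the shape has defect at most }k/12)\le2\mathrm e^{-k/48}.\tag{8.2}$$
This proves the lemma for $h_\gamma$.

For $r_I$, put $j=\min(|I|,\,n-1-|I|)$. An increasing subsequence omits at least $|I|$ entries, and a decreasing one omits at least $n-1-|I|$. So the shape always has defect at least $j$, and we may assume $j\le\varepsilon_0k$. Then $R\le2j\le2\varepsilon_0k$.

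For $\varepsilon_0\le1/12$, (8.1) and (8.2) bound the required probability by
$$2\,\eta^{-2-2\varepsilon_0k}(1-2\eta)^{-k}\mathrm e^{-k/48}.$$
Choosing $\eta$ small, and then $\varepsilon_0$ small, makes this at most $C\mathrm e^{-ck}$. ∎

### 8.3 Short runs: proof of Lemma 3.2

With $\eta=1/3$, inequality (8.1) gives $\mathbb D\le3^{n+2}\,\mathbb B$.

Under $\mathbb B$, a monotone subsequence of length $a$ yields $a$ of the unsorted heights that are ordered according to their blocks, in one of the two directions. Fix $a$ heights, of which $a_j$ lie in block $j$. The probability that they are so ordered is at most
$$2\prod_ja_j!\,/\,a!\le2M(I)^a/a!.$$
There are at most $2^n$ choices of heights. Therefore
$$\mathbb D\big(\max(\nu_1,\nu_1')\ge a\big)\le18\cdot6^n\,(\mathrm eM(I)/a)^a .$$
For $a=\lceil\varepsilon n\rceil$ with $\varepsilon>0$ fixed, this tends to $0$ when $M(I)=o(n)$. ∎

### 8.4 Runs in a shuffle: proof of Lemma 3.3

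Compute the product by shuffling two words. The first has $N-a$ small letters, and its descent set is distributed according to $G$. The second has $a$ large letters, and is weighted by the signed measure $p_dp_1^{a-d}$.

Fix the small word and the positions of the large letters. These positions form maximal intervals of lengths $l_1,\dots,l_r$. The descent set of the shuffle depends on the large word only through its descent sets $I_1,\dots,I_r$ on these intervals. Summing over the comparisons between consecutive intervals, we find that this tuple has signed mass
$$\langle p_dp_1^{a-d},\,r_{I_1}\cdots r_{I_r}\rangle/a! .$$
The product of ribbons is a character induced from $S_{l_1}\times\dots\times S_{l_r}$. By the formula for induced characters, the mass equals
$$\Big(\prod_j\frac{|D_{I_j}|}{l_j!}\Big)\sum_j\frac{(l_j)_d}{(a)_d}\,X_j .$$
Here $X_j$ is the normalized character of $r_{I_j}$ on a $d$-cycle, with $X_j=0$ if $l_j<d$.

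The first factor is a product probability measure, under which the $X_j$ are independent and bounded by $1$ in modulus. They have mean zero, because the ribbons of a given size sum to the regular character. So the conditional signed measure has norm at most
$$\Big(\sum_j(l_j)_d^2\Big)^{1/2}\Big/(a)_d .$$

It remains to average over the positions. The expected number of intervals of length $l$ is at most $N(a/N)^l$, and $a/N\le1/2$. Hence
$$\mathbb E\sum_j(l_j)_d^2\le N\sum_{l\ge d}l^{2d}(a/N)^l\le CN(a/N)^d .$$
Since $(a)_d\ge ca^d$, Jensen's inequality gives the bound $C\sqrt N\,(aN)^{-d/2}$. ∎
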